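\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bx}{\mathbf x}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}

\begin{document}
\title{Homogenization of fractional Brownian motion\\ in a random incompressible flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
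We study a particle carried by a stationary divergence-free random field and driven by a fractional Brownian motion with Hurst parameter $H>\frac12$. The field may have any strength and infinite P\'eclet number, provided that its averages over distance $\ell$ decay like $\ell^{-\gamma}$. We prove that the particle almost surely stays within $o(t^H)$ of the driving noise when $\gamma>\frac1H-1$. For Gaussian fields with a power-law spectrum this condition is also necessary. The correction converges to an independent Brownian motion if $\gamma>\frac1{2H}$, and is approximated by the integral of the field along the noise if $\gamma<\frac1{2H}$. The main step is a bound of Kipnis--Varadhan type with fractional scaling, proved by a finite bootstrap over the time scales of the noise.

\smallskip\noindent
{\scriptsize \emph{Keywords:} stochastic homogenization, fractional Brownian motion, passive tracer, quenched invariance principle, random scenery\\
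\emph{MSC Subject classification:} 60G22, 60K37, 60F17, 60H10}
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article concerns the long time behaviour of the solution to
\begin{equation}\label{eq:main}
dX_t=b(X_t)\,dt+dB_t,\qquad X_0=0\in\R^d,
\end{equation}
where $d\ge2$ and $B$ is a fractional Brownian motion in $\R^d$ with Hurst parameter $H\in(\frac12,1)$. The drift $b$ is a stationary, ergodic, divergence-free random field, independent of $B$. We impose neither smallness nor mixing on $b$. We ask instead that its averages over distance $\ell$ have size at most $\ell^{-\gamma}$, in the sense of Assumption~\ref{ass} below. The basic example is the centred Gaussian field with covariance
\begin{equation}\label{eq:gauss}
\E[b(x)\otimes b(0)]=\int e^{ik\cdot x}|k|^{2\gamma-d}\chi(k)\,\mathsf p(k)\,dk,\qquad \mathsf p(k)=\mathrm{Id}-\frac{k\otimes k}{|k|^2}.
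\end{equation}
Here $\gamma>0$, and $\chi$ is continuous, even and comparable to $(1+|k|)^{-N}$ for some $N>2\gamma+2$.

For Brownian noise, \eqref{eq:main} is the classical model of turbulent diffusion. If $b$ has a stationary stream matrix with enough moments, so that the P\'eclet number is finite, then $X$ satisfies an invariance principle; see \cite{Osa83,Oel88,FK97} and the monograph \cite{KLO12}. For the field \eqref{eq:gauss} this means $\gamma>1$. At $\gamma=1$, which in the plane gives the curl of the Gaussian free field, logarithmic superdiffusion sets in \cite{TV12,CHT22,ABK24}. Algebraic superdiffusion for $\gamma<1$ is studied in \cite{KO02,ABK26}. For L\'evy noise we refer to \cite{CWY26} and the references there. These works all use the Markov property of the particle.

Much less is known for fractional noise. Komorowski, Novikov and Ryzhik \cite{KNR14} took up the homogenization problem for periodic shear flows, and Squarcini, Marinari and Oshanin \cite{SMO20} studied random layered flows. In a shear flow the displacement is an explicit functional of $B$, so the drift does not feed back into itself. The fractional averaging theorem of Hairer and Li \cite{HL20} allows feedback, but its fast variable is a separate diffusion with its own noise. In \eqref{eq:main}, all mixing has to come from $B$. We know of no published limit theorem for \eqref{eq:main} with a general stationary incompressible flow.

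The question is therefore whether \eqref{eq:main} homogenizes beyond shear flows, and what replaces the finiteness of the P\'eclet number. Scaling suggests an answer. The process $T^{-H}X_{T\cdot}$ has drift $T^{1-H}b(T^H\cdot)$, whose averages on the unit scale have size $T^{1-H-\gamma H}$. These vanish when $\gamma>\frac1H-1$, although the drift itself blows up. Our main result confirms this threshold and describes the fluctuations. Set
\[
S_t=X_t-B_t=\int_0^tb(X_s)\,ds,\qquad \kappa=\max\{\tfrac12,\,1-\gamma H\}.
\]
The word \emph{quenched} refers to the conditional law given the environment. Convergence of processes takes place in $C([0,1])$, as $T\to\infty$.

\begin{theorem}\label{thm:main}
Let $H\in(\frac12,1)$ and let $b$ satisfy Assumption~\ref{ass} with $\gamma>\frac1H-1$, so that $\kappa<H$.
\begin{enumerate}
\item For $p<\infty$ and $T\ge2$,
\[
\Big\|\sup_{t\le T}|S_t|\Big\|_p\le C_pT^\kappa,
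\]
with an extra factor $\log T$ if $\gamma=\frac1{2H}$. In particular $X_t-B_t=o(t^H)$ almost surely, and in almost every environment the quenched law of $T^{-H}X_{T\cdot}$ converges to the law of $B$.
\item If $\gamma>\frac1{2H}$, then $\Sigma=\lim T^{-1}\E[S_T\otimes S_T]$ exists. In almost every environment, the quenched law of $(T^{-H}B_{T\cdot},T^{-1/2}S_{T\cdot})$ converges to that of $(B,W)$, where $W$ is a Brownian motion with covariance $\Sigma$, independent of $B$. For $e\in\R^d$ one has $e\cdot\Sigma e>0$ unless $e\cdot b$ vanishes identically.
\item If $\gamma<\frac1{2H}$, there is $\delta>0$ such that, for $p<\infty$ and $T\ge2$,
\[
\Big\|\sup_{t\le T}\Big|S_t-\int_0^tb(B_s)\,ds\Big|\Big\|_p\le C_pT^{\kappa-\delta}.
\]
\end{enumerate}
\end{theorem}

The Gaussian example shows that both thresholds are sharp.

\begin{theorem}\label{thm:gauss}
Let $H\in(\frac12,1)$ and let $b$ be the Gaussian field \eqref{eq:gauss}.
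\begin{enumerate}
\item If $\gamma\le\frac1H-1$, then $\liminf_{T\to\infty}\mathbb P\big(\sup_{t\le T}|X_t-B_t|>\frac14T^H\big)>0$.
\item If $\frac1H-1<\gamma<\frac1{2H}$, then $(T^{-H}B_{T\cdot},T^{-\kappa}S_{T\cdot})$ converges in law under $\mathbb P$ to $(B,Y)$. Given $B$, the process $Y$ is centred Gaussian with
\begin{equation}\label{eq:Y}
\E[Y_s\otimes Y_t\mid B]=\chi(0)\int|k|^{2\gamma-d}\mathsf p(k)\,\mu_s(k)\overline{\mu_t(k)}\,dk,\qquad \mu_t(k)=\int_0^te^{ik\cdot B_u}du.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\frac1{2H}<1$, the curl of the Gaussian free field falls under Statement~2 of Theorem~\ref{thm:main}. It produces no logarithmic correction, even at the level of fluctuations. The process $Y$ is a fractional analogue of the Kesten--Spitzer process in random scenery \cite{KS79}. We do not identify the fluctuations at $\gamma=\frac1{2H}$, nor the scaling limit for $\gamma\le\frac1H-1$.
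\end{remark}

\subsection{Proof strategy}

\textbf{A.} Following Carmona and Coutin \cite{CC98}, we write $\dot B$ as a superposition of Ornstein--Uhlenbeck processes, which we group by their dyadic time scale $\theta$. By incompressibility, the environment $\eta_t$ seen from the particle at a fixed time is independent of the whole noise. The forward--backward martingale decomposition of Lyons and Zheng \cite{LZ88} then applies to each group. It bounds time integrals that contain a centred factor from the noise.

\textbf{B.} The integral $S_t$ contains no such factor. To create one, we differentiate $\zeta^\theta_t\varphi(\eta_t)$, where $\zeta^\theta$ is the normalized velocity on time scale $\theta$. Test functions of this form are familiar from kinetic Fokker--Planck theory, see for instance \cite{AAMN24}. The resulting identity expresses $\int\nabla\varphi(\eta_t)\,dt$ through terms covered by Step~A and one term involving $b\cdot\nabla\varphi$. We split $b$ into frequencies and estimate that term by the bound already known on shorter scales. The improved bound allows a larger $\theta$, and so on. When $\gamma>\frac1H-1$, finitely many rounds reach the optimal exponent. This is carried out in Section~\ref{sec:KV}, and Statements 1 and 3 follow quickly.

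\textbf{C.} For Statement 2 we verify the condition of Maxwell and Woodroofe \cite{MW00}, using a length $\ell$ with $T^{1/2}\ll\ell\ll T^H$. The noise forgets the starting point on scale $\ell$ well before time $T$, while incompressibility makes the average of $S_T$ over that scale small. Section~\ref{sec:proof} contains this argument and the proof of Theorem~\ref{thm:gauss}.

\begin{remark}
For Brownian noise, the Kipnis--Varadhan bound \cite{KV86,KLO12} holds with a constant that does not depend on the divergence-free drift. One should not expect this for $H>\frac12$. In a rigid rotation with angular velocity $\varpi$, the variance of the particle grows at a rate of order $\varpi^{1-2H}$, so fast vortices act as traps. This is why $b$ enters Step B. Stopping after the first round would give only $S_T=O(T^{1-\gamma/2})$ for $\gamma<1$, which suffices only for $\gamma>2-2H$.
\end{remark}

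\subsection{Notations}
\begin{itemize}
\item The environment $\omega$ lies in a standard probability space $(\Omega,\bP)$ with a measurable, measure preserving, ergodic action $(\tau_x)_{x\in\R^d}$. For a function $F$ on $\Omega$ we write $F(x)=F(\tau_x\omega)$. Derivatives act on $x$.
\item $\mathbb P$ is the joint law of environment and noise, and $\|\cdot\|_p$ is the norm of $L^p(\mathbb P)$. The exponents $p,q$ lie in $[2,\infty)$, and $L^{\infty-}=\bigcap_pL^p$.
\item The lengths $\ell,L$ and the times $\theta,\Theta$ range over $\{2^n:n\in\mathbb Z\}$, also in sums.
\item Constants in $\lesssim$ and $\asymp$ may depend on $d,H,\gamma$, the law of $b$, the integrability exponents and the degree $m$ introduced below. They do not depend on times, scales or test functions.
\end{itemize}

\subsection{Preliminaries}

\subsubsection{Conditions on the velocity field}

Fix a real even Schwartz function $\phi$ whose Fourier transform equals $1$ for $|k|\le\frac12$ and $0$ for $|k|\ge1$. Let $\phi_\ell=\ell^{-d}\phi(\cdot/\ell)$ and
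\[
\Pi_\ell F=\int\phi_\ell(x)F(x)\,dx,\qquad Q_\ell=\Pi_\ell-\Pi_{2\ell}.
\]
These operators are uniformly bounded on $L^p$, and $F-\Pi_LF=\sum_{\ell<L}Q_\ell F$ in $L^p$.

\begin{assumption}\label{ass}
The field $x\mapsto b(x)$ is $C^1$ and divergence-free, and $\sup_{|x|\le1}|b(x)|\in L^{\infty-}$. Moreover, $\|\Pi_\ell b\|_p\le C_p\ell^{-\gamma}$ for all $p$ and all $\ell\ge1$.
\end{assumption}

\begin{example}
The field \eqref{eq:gauss} is ergodic and $C^1$, and $\|\Pi_\ell b\|_2^2\lesssim\ell^{-2\gamma}$. By Gaussianity it satisfies Assumption~\ref{ass}. Given the regularity requirements, a centred field with finite range of dependence satisfies it with $\gamma=\frac d2$, by Rosenthal's inequality. A field with a stationary stream matrix in $L^{\infty-}$ satisfies it with $\gamma=1$. A centred periodic field with a uniform random shift satisfies it with every $\gamma$.
\end{example}

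Let $\cV_\ell$ be the set of $F\in L^{\infty-}$ for which the Fourier transform of $x\mapsto F(x)$ is almost surely supported in $\{|k|\le1/\ell\}$. Such an $F$ equals $\Pi_{\ell/2}F$. It is therefore smooth, with $\|\nabla F\|_p\lesssim\ell^{-1}\|F\|_p$. Products of two elements of $\cV_\ell$ lie in $\cV_{\ell/2}$. As the multiplier of $Q_\ell$ is supported in an annulus,
\begin{equation}\label{eq:div}
Q_\ell F=\operatorname{div}\varphi,\qquad\varphi=\nabla\Delta^{-1}Q_\ell F\in\cV_\ell,\qquad\|\varphi\|_p\lesssim\ell\|Q_\ell F\|_p.
\end{equation}
Write $b_\ell=Q_\ell b$, so that $\|b_\ell\|_p\lesssim1\wedge\ell^{-\gamma}$. The antisymmetric matrix $\Psi^\ell_{ji}=\Delta^{-1}(\partial_jb_{\ell,i}-\partial_ib_{\ell,j})$ lies in $\cV_\ell$. Since $b$ is divergence-free, for smooth $\varphi$ we have
\begin{equation}\label{eq:stream}
b_\ell\cdot\nabla\varphi=\operatorname{div}(\Psi^\ell\nabla\varphi),\qquad\|\Psi^\ell\|_p\lesssim\ell\,(1\wedge\ell^{-\gamma}).
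\end{equation}

\subsubsection{The noise and the environment process}

Let $\Xi$ be an $\R^d$-valued white noise on $\R\times(0,\infty)$, independent of $\omega$. For $h\in L^2(0,\infty)$ put
\[
y_t(h)=\int_{-\infty}^t\int_0^\infty\sqrt{2\lambda}\,e^{-\lambda(t-s)}h(\lambda)\,\Xi(ds,d\lambda).
\]
Then $\E[y_t(h)\otimes y_s(g)]=\mathrm{Id}\int e^{-\lambda|t-s|}hg\,d\lambda$. Evaluating $y_t$ on an orthonormal basis, we obtain a stationary, reversible, ergodic Markov process. We denote its marginal law by $\nu$, its semigroup by $\cR_r$ and its generator by $\cL$.

A \emph{polynomial with rates in $J$} is a polynomial $P$ in finitely many coordinates $y^i(h)$, where each $h$ vanishes outside $J$ and has compact support in $(0,\infty)$. This class is preserved by $\cR_r$. The process $P(y_t)$ is a semimartingale with drift $\cL P(y_t)$ and bracket $2|DP(y_t)|^2dt$, where $D$ is the derivation given by $Dy^i(h)=\sqrt\lambda\,h\,e_i\in L^2((0,\infty);\R^d)$. Also $\E|DP|^2=-\E[P\cL P]$.

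We call the restriction of $\Xi$ to $\R\times[1/\theta,2/\theta)$ the \emph{band} $\theta$. Let $\cG_\Theta$ be generated by the bands $\theta>\Theta$. With $c_H^2=H(2H-1)/\Gamma(2-2H)$, define
\[
\rho_\theta(\lambda)=c_H\lambda^{\frac12-H}\mathbf 1_{[1/\theta,2/\theta)}(\lambda),\qquad\sigma_\theta=\|\rho_\theta\|_{L^2}\asymp\theta^{H-1},\qquad\zeta^\theta_t=y_t(\rho_\theta)/\sigma_\theta.
\]
The $\zeta^\theta$ are independent stationary processes with standard Gaussian marginals, and
\begin{equation}\label{eq:band}
\Big\|\sigma_\theta\int_s^t\zeta_u^\theta\,du\Big\|_p\lesssim\theta^{H-1}\min\{|t-s|,\sqrt{\theta|t-s|}\}.
\end{equation}
By Kolmogorov's criterion, the series
\begin{equation}\label{eq:B}
B_t=\sum_\theta\sigma_\theta\int_0^t\zeta^\theta_s\,ds
\end{equation}
converges almost surely in $C^\alpha_{\rm loc}$ for every $\alpha<H$. Since $\sum_\theta\int e^{-\lambda|t|}\rho_\theta^2\,d\lambda=H(2H-1)|t|^{2H-2}$, its sum is a fractional Brownian motion. We use this realization from now on.

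By Borel--Cantelli, $b$ grows at most linearly. Thus $X-B$ solves an ordinary differential equation with a global, volume preserving flow. Let $X^x$ be the solution of \eqref{eq:main} started at $x$, and let $\eta_t=\tau_{X_t}\omega$. The next lemma is classical, see \cite{PS76}.

\begin{lemma}\label{lem:stat}
For each $t$, the variable $\eta_t$ has law $\bP$ and is independent of $\Xi$.
\end{lemma}
\begin{proof}
Fix the noise and let $\Phi(x)=X^x_t$, so that $\Phi^{-1}(z,\omega)=z+\Phi^{-1}(0,\tau_z\omega)$. For a probability density $g$ and bounded $F$, stationarity and the change of variables $z=\Phi(x)$ give
\[
\mathbf EF(\eta_t)=\mathbf E\!\int\! g(x)F(\Phi(x))\,dx=\mathbf E\!\int\! g(\Phi^{-1}(z))F(z)\,dz=\mathbf E\Big[F\!\int\! g(z+\Phi^{-1}(0))\,dz\Big]=\mathbf EF.\qedhere
\]
\end{proof}

Consequently $\cT_t(\omega,\Xi)=(\eta_t,\Xi(t+\cdot,\cdot))$ is a measure preserving flow. The process $\bx_t=(\eta_t,y_t)$ is stationary with marginal $\bP\otimes\nu$, and is Markov for the filtration $\cF_t$ generated by $\omega$ and the noise up to time $t$.

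\section{A fractional Kipnis--Varadhan bound}\label{sec:KV}

This section carries out Steps A and B. Its result says that an observable oscillating on length $L$ decorrelates in time $L^{1/H}$, as it would without drift.

\begin{theorem}\label{thm:KV}
Let Assumption~\ref{ass} hold with $\gamma>\frac1H-1$. For every $p$ there is $q$ such that, for all $T>0$, all $L$ and all $F\in L^{\infty-}(\Omega)$,
\begin{align}
\Big\|\int_0^TQ_LF(\eta_t)\,dt\Big\|_p&\lesssim\sqrt T\,L^{\frac1{2H}}\|Q_LF\|_q,\label{eq:KV1}\\
\Big\|\int_0^T(F-\Pi_LF)(\eta_t)\,dt\Big\|_p&\lesssim\sqrt T\,L^{\frac1{2H}}\|F\|_q.\label{eq:KV2}
\end{align}
The same bounds hold if $F$ also depends on the bands generating $\cG_\Theta$, for some $\Theta\ge L^{1/H}$.
\end{theorem}

In the last statement, the noise argument of $F$ is held fixed in time. The zero drift satisfies Assumption~\ref{ass}, so the theorem also holds with $\tau_{B_t}\omega$ in place of $\eta_t$.

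\subsection{Forward and backward martingales}

\begin{lemma}\label{lem:fb}
\begin{enumerate}
\item Let $h$ be a unit vector supported in $[1/\theta,2/\theta]$, and let $R$ be $y^i(h)$ or $y^i(h)y^j(h)-\delta_{ij}$. If $F(t,\omega)$ depends on the noise only through the bands other than $\theta$, then
\[
\Big\|\int_0^TF(t,\eta_t)R(y_t)\,dt\Big\|_p\lesssim\sqrt{T\theta}\,\sup_{t\le T}\|F(t,\cdot)\|_p.
\]
\item For $f\in L^2(\bP\otimes\nu)$ and $r>0$, we have $\big\|\int_0^T(f-\cR_rf)(\bx_t)\,dt\big\|_2\lesssim\sqrt{Tr}\,\|f\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_n$ be polynomials with rates in $J$. Let $F_1,\dots,F_n$ be bounded functions of $(t,\omega)$ and of the noise outside $J$, Lipschitz in $t$ and along translations. We claim that
\begin{equation}\label{eq:fb}
\Big\|\int_0^T\sum_aF_a(t,\eta_t)\cL P_a(y_t)\,dt\Big\|_p^2\lesssim\int_0^T\Big\|\,\Big|\sum_aF_a(t,\eta_t)DP_a(y_t)\Big|\,\Big\|_p^2\,dt.
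\end{equation}
Call the integral on the left $\mathcal J$. The paths $F_a(t,\eta_t)$ are H\"older of order above $\frac12$. Hence $\mathcal Y=\sum_a\int_0^TF_a(t,\eta_t)\,dP_a(y_t)$ is a Young integral, and is the limit of both its left and its right Riemann sums.

In the filtration generated by $\omega$, the noise outside $J$ and the past of $y$, it is an It\^o integral. So $\mathcal Y=\mathcal J+M$, where $M$ is the terminal value of a martingale with bracket $2\int_0^T|\sum_aF_aDP_a|^2dt$.

Now reverse time. By Lemma~\ref{lem:stat}, $\eta_T$, the noise outside $J$ and the noise inside $J$ are independent. Solving \eqref{eq:main} backwards recovers $\eta_{T-t}$ from $\eta_T$ and $(y_s)_{T-t\le s\le T}$. As $y$ is reversible, the same reasoning gives $-\mathcal Y=\mathcal J+\hat M$, where the backward martingale $\hat M$ has the same total bracket. Thus $2\mathcal J=-M-\hat M$, and \eqref{eq:fb} follows from the Burkholder--Davis--Gundy and Minkowski inequalities.

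For (1), we prove the bound with $\sqrt\theta\,(\int_0^T\|F(t,\cdot)\|_p^2dt)^{1/2}$ on the right. Both sides are then continuous for the $L^p$ norm of $F$ in all its variables, so we may take $F$ bounded and Lipschitz. Put $h_r=e^{-\lambda r}h$. Then $\cR_rR$ equals $y^i(h_r)$ or $y^i(h_r)y^j(h_r)-\delta_{ij}\|h_r\|^2$, whence
\[
R=-\int_0^\infty\cL\cR_rR\,dr,\qquad\big\|\,|D\cR_rR|\,\big\|_p\lesssim\theta^{-1/2}e^{-r/\theta}.
\]
By Lemma~\ref{lem:stat}, $F(t,\eta_t)$ has the law of $F(t,\omega)$ and is independent of the band $\theta$. Apply \eqref{eq:fb} to $\cR_rR$ and integrate in $r$.

For (2), by density we may take $f=\sum_aF_a(\omega)P_a(y)$ as above, with $J=(0,\infty)$. We have $f-\cR_rf=-\int_0^r\cL\cR_sf\,ds$, and $\E|D\cR_sf|^2\le s^{-1}\|f\|_2^2$ by the spectral theorem. Apply \eqref{eq:fb} to $\cR_sf$ and integrate in $s$.
\end{proof}

\subsection{A commutator estimate}

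Fix $\Theta$, allowing $\Theta=\infty$. For the rest of this section, all lengths satisfy $L\le\Theta^H$, and elements of $\cV_L$ may depend on the bands $\theta>\Theta$. A \emph{weight} of degree $m\ge0$ is a product $Z_t$ of $m$ coordinates of the processes $\zeta^\theta_t$, taken from distinct bands $\theta\le\Theta$. We write
\[
I(Z,G)=\int_0^TZ_t\,G(\eta_t)\,dt.
\]

\begin{lemma}\label{lem:comm}
Let $\theta\le L^{1/H}$, let $\varphi\in\cV_L$ and let $Z$ be a weight of degree $m$. Suppose that $T>\theta$ and that all bands in $Z$ exceed $\theta$. Then $Z'=Z\zeta^{\theta,i}$ is a weight, and
\begin{equation}\label{eq:comm}
\|I(Z,\partial_i\varphi)\|_p\lesssim\sqrt T\,\theta^{\frac12-H}\|\varphi\|_{2p}+\theta^{1-H}\|I(Z',b\cdot\nabla\varphi)\|_p.
\end{equation}
In all other cases, \eqref{eq:comm} holds without its last term.
\end{lemma}

\begin{proof}
Put $K=\|\varphi\|_{2p}$ and note that $\sqrt\theta/L\le\theta^{1/2-H}$. If $T\le\theta$, the trivial bound $TK/L$ suffices. If $Z$ contains a band $\theta'\le\theta$, Lemma~\ref{lem:fb}(1) in that band gives $\sqrt{T\theta'}K/L$, which also suffices.

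In the remaining case we use the product and chain rules for Young integrals. The series \eqref{eq:B} converges in $C^\alpha$ for some $\alpha>\frac12$, so it may be integrated term by term. This gives
\begin{equation}\label{eq:prod}
\big[Z'_t\varphi(\eta_t)\big]_0^T=\int_0^T\varphi(\eta_t)\,dZ'_t+I(Z',b\cdot\nabla\varphi)+\sum_{\theta'}\sigma_{\theta'}\int_0^TZ'_t\,\zeta_t^{\theta'}\cdot\nabla\varphi(\eta_t)\,dt.
\end{equation}
We estimate the terms in $L^p$. The left-hand side is $\lesssim K\le\sqrt{T/\theta}\,K$.

The first integral is an It\^o integral for the filtration $\cF_t\vee\cG_\Theta$. The factors of $Z'$ are independent and lie in bands $\theta'$ with $\theta\le\theta'\le\Theta$. Each factor has bracket at most $4\,dt/\theta'$, and its drift is a coordinate of $y_t(h)$ with $h$ supported in that band and $\|h\|\le2/\theta'$. The Burkholder--Davis--Gundy inequality handles the martingale parts, and Lemma~\ref{lem:fb}(1) handles the drifts. The first integral is thus $\lesssim\sqrt{T/\theta}\,K$.

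In the sum, we apply Lemma~\ref{lem:fb}(1) in the band $\theta'$ when $\theta'<\theta$, and in the band $\theta$ when $\theta'>\theta$. Since $\frac12<H<1$, the terms with $\theta'\ne\theta$ contribute at most a constant times
\[
\Big(\sum_{\theta'<\theta}\sigma_{\theta'}\sqrt{\theta'}+\sqrt\theta\sum_{\theta'>\theta}\sigma_{\theta'}\Big)\frac{\sqrt T\,K}L\lesssim\sigma_\theta\frac{\sqrt{T\theta}\,K}L.
\]
The term $\theta'=\theta$ equals
\[
\sigma_\theta I(Z,\partial_i\varphi)+\sigma_\theta\sum_j\int_0^TZ_t\big(\zeta_t^{\theta,i}\zeta_t^{\theta,j}-\delta_{ij}\big)\partial_j\varphi(\eta_t)\,dt.
\]
By Lemma~\ref{lem:fb}(1), its second part is also $\lesssim\sigma_\theta\sqrt{T\theta}K/L$. Solving \eqref{eq:prod} for $I(Z,\partial_i\varphi)$ and using $\sigma_\theta\asymp\theta^{H-1}$ yields \eqref{eq:comm}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:KV}}

Decreasing $\gamma$ preserves Assumption~\ref{ass}, so we may suppose that $\frac1H-1<\gamma<\frac1{2H}$. Call $a\in[\frac1{2H},1]$ \emph{admissible} if, for all $p$ and $m$, there is $q$ such that
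\begin{equation}\label{eq:adm}
\|I(Z,\partial_i\varphi)\|_p\lesssim\sqrt T\,L^{-1}\max\{L^a,L^{\frac1{2H}}\}\,\|\varphi\|_q
\end{equation}
for all $T$, $L$, $i$, all $\varphi\in\cV_L$ and all weights $Z$ of degree $m$. It is enough to show that $\frac1{2H}$ is admissible. Indeed, \eqref{eq:KV1} then follows from \eqref{eq:div} with $Z=1$, and \eqref{eq:KV2} follows by summing over $\ell<L$.

\emph{Step 1: $a=1$ is admissible.} Take the largest $\theta\le1\wedge L^{1/H}$, so that $\theta\le L$. By Lemma~\ref{lem:fb}(1) in the band $\theta$, the last term of \eqref{eq:comm} is
\[
\lesssim\theta^{1-H}\sqrt{T\theta}\,L^{-1}\|\varphi\|_{2p}\le\sqrt T\,\theta^{\frac12-H}\|\varphi\|_{2p}.
\]
This proves \eqref{eq:adm} with $a=1$. For $L\le1$ it proves \eqref{eq:adm} for every $a$.

\emph{Step 2: if $a$ is admissible, then so is}
\[
f(a)=1-\frac{H-\frac12}{\beta(a)},\qquad\beta(a)=\max\Big\{H,\,1-\frac\gamma{2a}\Big\}.
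\]
Let $L\ge1$. Take the largest $\theta\le L^{1/\beta(a)}$ and the largest $\ell_*\le\theta^{1/(2a)}$. Then $1\le\theta\le L^{1/H}$ and $1\le\ell_*\le L$. In the last term of \eqref{eq:comm}, split $b=\Pi_{\ell_*}b+\sum_{\ell<\ell_*}b_\ell$. Lemma~\ref{lem:fb}(1) in the band $\theta$ gives
\[
\|I(Z',\Pi_{\ell_*}b\cdot\nabla\varphi)\|_p\lesssim\sqrt{T\theta}\,\ell_*^{-\gamma}L^{-1}\|\varphi\|_{2p}.
\]
For $\ell<\ell_*$ we use \eqref{eq:stream}, in which $\Psi^\ell\nabla\varphi\in\cV_{\ell/2}$. The admissibility of $a$, applied to the weight $Z'$ of degree $m+1$, and H\"older's inequality give, for some $q$,
\[
\|I(Z',b_\ell\cdot\nabla\varphi)\|_p\lesssim\sqrt T\max\{\ell^a,\ell^{\frac1{2H}}\}\,(1\wedge\ell^{-\gamma})\,L^{-1}\|\varphi\|_q.
\]
As $a>\gamma$, the sum over $\ell<\ell_*$ is of the order of its last term. Both $\ell_*^{a-\gamma}$ and $\sqrt\theta\,\ell_*^{-\gamma}$ are comparable to $\theta^{1/2-\gamma/(2a)}$. Therefore \eqref{eq:comm} becomes
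\[
\|I(Z,\partial_i\varphi)\|_p\lesssim\sqrt T\,\theta^{\frac12-H}\big(1+\theta^{1-\frac\gamma{2a}}L^{-1}\big)\|\varphi\|_q\lesssim\sqrt T\,L^{f(a)-1}\|\varphi\|_q.
\]

\emph{Step 3: the iteration terminates.} Put $a_0=\gamma/(2-2H)$. The condition $\gamma>\frac1H-1$ says exactly that $a_0>\frac1{2H}$. If $a\le a_0$, then $\beta(a)=H$ and $f(a)=\frac1{2H}$. If $a\in[a_0,1]$, then $\beta(a)=1-\frac\gamma{2a}\le1-\frac{1-H}{2aH}$, and so
\[
\beta(a)\big(a-f(a)\big)=H-\tfrac12-(1-a)\beta(a)\ge\frac{(a-\frac1{2H})(a-1+H)}a.
\]
The right-hand side is bounded below by a positive constant on $[a_0,1]$. Starting from $a=1$, the iterates of $f$ therefore reach $\frac1{2H}$ after finitely many steps. \qed

\section{Proof of the main theorems}\label{sec:proof}

We repeatedly use the following consequence of Kolmogorov's criterion. If a continuous process $A$ has stationary increments and $\|A_t\|_p\le K\sqrt t$ for $t\le T$, with $p>2$, then
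\begin{equation}\label{eq:chain}
\Big\|\sup_{t\le T}|A_t|\Big\|_p\lesssim K\sqrt T.
\end{equation}

\subsection{Proof of Statements 1 and 3 of Theorem~\ref{thm:main}}

For $t\le2$ we have $\|S_t\|_p\lesssim t$. For $t\ge2$, take $L\asymp t^H$ with $L\ge1$ and write $b=\Pi_Lb+\sum_{\ell<L}b_\ell$. By Lemma~\ref{lem:stat} and \eqref{eq:KV1},
\[
\|S_t\|_p\lesssim tL^{-\gamma}+\sqrt t\sum_{\ell<L}\ell^{\frac1{2H}}(1\wedge\ell^{-\gamma})\lesssim t^\kappa,
\]
with an extra factor $\log t$ if $\gamma=\frac1{2H}$. Since $\kappa\ge\frac12$, \eqref{eq:chain} gives the bound in Statement~1. Borel--Cantelli along dyadic $T$ gives $S_t=o(t^H)$ almost surely. The quenched convergence follows from the self-similarity of $B$.

For Statement 3, let $\gamma<\frac1{2H}$, fix $0<\varepsilon<(H-\kappa)/(1+\gamma)$, and take $\ell\asymp T^{H-\varepsilon}$ with $\ell\ge T^\kappa$. We apply \eqref{eq:KV1} to the pieces of $b-\Pi_\ell b$, once along $X$ and once along $B$. By \eqref{eq:chain}, the suprema over $t\le T$ of the two resulting time integrals are, in $L^p$,
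\[
\lesssim\sqrt T\,\ell^{\frac1{2H}-\gamma}\asymp T^{\kappa-\varepsilon(\frac1{2H}-\gamma)}.
\]
It remains to compare $\Pi_\ell b(X_s)$ with $\Pi_\ell b(B_s)$. For $G\in\cV_\ell$, the identity $G=\Pi_{\ell/2}G$ implies
\[
|G(z)|\lesssim(1+|z|/\ell)^{d+1}G^*,\qquad G^*=\ell^{-d}\int(1+|x|/\ell)^{-d-1}|G(x)|\,dx,\qquad\|G^*\|_p\lesssim\|G\|_p.
\]
Take $G=\nabla\Pi_\ell b$ and centre this estimate at $B_s$. Statement 1 and H\"older's inequality give
\[
\int_0^T\|\Pi_\ell b(X_s)-\Pi_\ell b(B_s)\|_p\,ds\lesssim T^{1+\kappa}\ell^{-1-\gamma}\asymp T^{\kappa-(H-\kappa)+(1+\gamma)\varepsilon}.
\]
Both exponents are smaller than $\kappa$, which proves Statement 3. \qed

\subsection{The Maxwell--Woodroofe condition}

In this subsection and the next, $\gamma>\frac1{2H}$. Write $\cA_tw=t^{-1}\int_0^tw(\bx_s)\,ds$. On functions that also depend on the noise, $\Pi_\ell$ acts on $\omega$ only. We first extend \eqref{eq:KV2}, with a weaker exponent, to all functions of $\bx$.

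\begin{lemma}\label{lem:avg}
There is $q$ such that, for $w\in L^{\infty-}(\bP\otimes\nu)$, $\ell\ge1$ and $t\ge\ell^{1/H}$,
\[
\|\cA_t(w-\Pi_\ell w)\|_2\lesssim(\ell^{1/H}/t)^{1/6}\|w\|_q.
\]
Moreover, the flow $\cT$ is ergodic.
\end{lemma}

\begin{proof}
Take the smallest $\Theta\ge\ell^{1/H}$, and set
\[
K=(t/\ell^{1/H})^{1/3},\qquad r=K^2\Theta,\qquad s=t/\lceil K^2\rceil\asymp K\Theta.
\]
Let $E_\Theta$ integrate out the coordinates of $y$ with rates $\lambda\ge1/\Theta$. Put $w'=w-\Pi_\ell w$ and $v=E_\Theta\cR_rw'$. Lemma~\ref{lem:fb}(2) and the spectral gap of the fast coordinates give
\[
\|\cA_t(w'-\cR_rw')\|_2\lesssim\sqrt{r/t}\,\|w\|_2,\qquad\|\cR_rw'-v\|_2\lesssim e^{-r/\Theta}\|w\|_2.
\]
By stationarity, $\|\cA_tv\|_2\le\|\cA_sv\|_2$. On $[0,s]$ we freeze the second argument of $v$. For $s'\le s$, Lemma~\ref{lem:stat} and the spectral theorem give
\[
\|v(\eta_{s'},y_{s'})-v(\eta_{s'},y_0)\|_2^2=2\langle v,v-\cR_{s'}v\rangle\lesssim(s/r)\|w\|_2^2.
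\]
Finally, $v(\cdot,y_0)=F-\Pi_\ell F$ with $F=E_\Theta\cR_rw(\cdot,y_0)$. This $F$ depends on the noise only through $\cG_\Theta$, and $\|F\|_q\le\|w\|_q$. By \eqref{eq:KV2},
\[
\Big\|\frac1s\int_0^sv(\eta_{s'},y_0)\,ds'\Big\|_2\lesssim\sqrt{\Theta/s}\,\|w\|_q.
\]
Each of the four contributions is $\lesssim K^{-1/2}\|w\|_q$, which proves the bound.

The Markov process $(\bx_t)_{t\in\R}$ generates the whole $\sigma$-field. For ergodicity it therefore suffices to consider a bounded $f$ with $f(\bx_t)=f(\bx_0)$ almost surely for each $t$. Then
\[
\langle f,f-\Pi_\ell f\rangle=\E[f(\bx_0)\cA_t(f-\Pi_\ell f)]\longrightarrow0\quad\text{as }t\to\infty.
\]
Hence $\langle f,f-\Pi_\ell f\rangle=0$ for all $\ell\ge1$. As $\ell\to\infty$, the ergodicity of $\tau$ gives $\Pi_\ell f\to\int f\,d\bP$ in $L^2$. So $f$ depends on $y$ alone, and is constant because $y$ is ergodic.
\end{proof}

The next lemma controls the spatial averages that Lemma~\ref{lem:avg} leaves out.

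\begin{lemma}\label{lem:space}
For $T\ge2$ and $\ell\ge\sqrt T$, we have $\|\Pi_\ell S_T\|_2\lesssim\sqrt T\,\ell^{\frac1{2H}-\gamma}+\ell^{-1}T\log T$.
\end{lemma}

\begin{proof}
Let $S^x_t=X^x_t-x-B_t$. This is $S_t$ evaluated in the environment $\tau_x\omega$. By volume preservation,
\[
\int\phi_\ell(x+S^x_s)\,b(X^x_s)\,dx=\int\phi_\ell(z-B_s)\,b(z)\,dz=\Pi_\ell b(B_s).
\]
Therefore, with $f_x(z)=\phi_\ell(x)-\phi_\ell(x+z)$,
\[
\Pi_\ell S_T=\int_0^T\Pi_\ell b(B_s)\,ds+\int J(x)\,dx,\qquad J(x)=\int_0^Tf_x(S^x_s)\,dS^x_s.
\]
Since $\Pi_\ell b=\sum_{\ell'\ge\ell}b_{\ell'}$, the drift-free case of \eqref{eq:KV1} bounds the first term by $\sqrt T\ell^{1/(2H)-\gamma}$.

Let $J_n$ be the left Riemann sum for $J(x)$ over $2^n$ equal intervals $[t_k,t_{k+1}]$, whose midpoints we call $m_k$. Then $J_0=0$ and
\[
J_{n+1}-J_n=\sum_k\big(f_x(S^x_{m_k})-f_x(S^x_{t_k})\big)\big(S^x_{t_{k+1}}-S^x_{m_k}\big).
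\]
We have $|\nabla f_x(z)|\lesssim g(x)(1+|z|/\ell)^{d+1}$, where $g(x)=\ell^{-d-1}(1+|x|/\ell)^{-d-1}$. By Statement~1, all moments of $\sup_{s\le T}|S^x_s|/\ell$ are bounded, and increments of $S^x$ over time $h$ are $\lesssim h\wedge\sqrt h$ in every $L^p$. Hence
\[
\|J_{n+1}-J_n\|_2\lesssim g(x)\,T\,(1\wedge T2^{-n}).
\]
Summing over $n$ gives $\|J(x)\|_2\lesssim g(x)T\log T$. We conclude using $\int g\lesssim\ell^{-1}$.
\end{proof}

\begin{proposition}\label{prop:MW}
There is $\delta>0$ such that $\|\E[S_T\mid\cF_0]\|_2\lesssim T^{1/2-\delta}$ for $T\ge2$.
\end{proposition}

\begin{proof}
By the Markov property, $\E[S_T\mid\cF_0]=u(\bx_0)$ for a function $u$ with $\|u\|_q\lesssim\sqrt T$ for all $q$. By stationarity,
\[
\|u\|_2^2=\E[u(\bx_s)\cdot(S_{s+T}-S_s)]\qquad\text{for every }s\ge0.
\]
For $s\le t$, replacing $S_{s+T}-S_s$ by $S_T$ costs $O(\sqrt t)$ in $L^2$. Averaging over $s\in[0,t]$ gives
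\[
\|u\|_2^2\lesssim\sqrt T\,\|\cA_tu\|_2+\sqrt{Tt}.
\]
As $\Pi_\ell$ commutes with conditioning on $\cF_0$, we have $\|\Pi_\ell u\|_2\le\|\Pi_\ell S_T\|_2$. Lemmas~\ref{lem:avg} and~\ref{lem:space} now give
\[
T^{-1}\|u\|_2^2\lesssim(\ell^{1/H}/t)^{1/6}+\ell^{\frac1{2H}-\gamma}+\ell^{-1}\sqrt T\log T+\sqrt{t/T}.
\]
Choose $\ell\asymp T^\alpha$ and $t\asymp T^{\alpha'}$ with $\frac12<\alpha<H$ and $\alpha/H<\alpha'<1$. Every term on the right then decays like a power of $T$.
\end{proof}

\subsection{Proof of Statement 2 of Theorem~\ref{thm:main}}

We use the following two results. In both, the sequence is stationary under an invertible measure preserving map that shifts the filtration.

\begin{itemize}
\item[(a)] \cite[Theorems 2.3 and 2.7]{CM14}. Let $S_n$ be the partial sums of an adapted, centred, square integrable stationary sequence with $\sum n^{-3/2}\|\E[S_n\mid\cF_0]\|_2<\infty$. There is a martingale $M_n$ with stationary square integrable differences such that $\|S_n-M_n\|_2=o(\sqrt n)$ and, almost surely, $\E[\max_{k\le n}|S_k-M_k|^2\mid\cF_0]=o(n)$.
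\item[(b)] \cite{DL01,CM14}. Let $(d_n)$ be stationary, ergodic, square integrable martingale differences for a filtration $(\mathcal H_n)$. Almost surely, the conditional law of their Donsker process given $\mathcal H_0$ converges to that of a Brownian motion with covariance $\E[d_1\otimes d_1]$.
\end{itemize}

The flow $\cT$ is ergodic and has only countably many eigenvalues, so $\cT_{t_0}$ is ergodic for some $t_0>0$. The value of $t_0$ plays no role, and we write $t_0=1$. By Proposition~\ref{prop:MW}, (a) applies to each coordinate of $S_n$. Let $d_n$ be the differences of the resulting martingale. Then $T^{-1}\E[S_T\otimes S_T]$ converges to $\Sigma=\E[d_1\otimes d_1]$. By Borel--Cantelli, the oscillation of $S$ on $[n,n+1]$ is almost surely $o(\sqrt n)$. We may thus replace $S$ by $M$ in the quenched limit.

To obtain independence from $B$, fix $\Theta$ and split
\[
d_n=d_n'+d_n'',\qquad d_n''=\E[d_n\mid\cF_{n-1}\vee\cG_\Theta].
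\]
The noise after time $n$ is independent of $\cF_n$, so the $d_n''$ are martingale differences for $(\cF_n)$. The $d_n'$ are martingale differences for $(\cF_n\vee\cG_\Theta)$. Both sequences are stationary and ergodic. As $\Theta\to\infty$, the reverse martingale theorem and the zero--one law for the independent bands give $d_1''\to\E[d_1\mid\cF_0]=0$ in $L^2$.

Let $B^\Theta$ be the part of the series \eqref{eq:B} with $\theta>\Theta$. It is $\cG_\Theta$-measurable, and by \eqref{eq:band} and \eqref{eq:chain} we have $\sup_{t\le T}|B_t-B^\Theta_t|=O(\sqrt T)$ in $L^p$. Hence $T^{-H}B^\Theta_{T\cdot}$ converges in law to $B$.

Let $\Phi_1,\Phi_2$ be bounded Lipschitz functions of a path. Apply (b) to $d'$, conditionally on $\cF_0\vee\cG_\Theta$, and to $d''$, conditionally on $\cF_0$. By bounded convergence, in almost every environment,
\[
\limsup_{T\to\infty}\Big|\E\big[\Phi_1(T^{-H}B_{T\cdot})\Phi_2(T^{-1/2}S_{T\cdot})\mid\omega\big]-\E\Phi_1(B)\,\E\Phi_2(W^\Theta)\Big|\le C_{\Phi_1,\Phi_2}\|d_1''\|_2.
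\]
Here $W^\Theta$ is a Brownian motion with covariance $\E[d_1'\otimes d_1']$, which tends to $\Sigma$. Let $\Theta\to\infty$ and use a countable convergence determining family of pairs $(\Phi_1,\Phi_2)$. This proves the joint convergence. The positivity of $\Sigma$ is proved in Appendix~\ref{app}. \qed

\subsection{Proof of Theorem~\ref{thm:gauss}}

\emph{Statement 1.} We compare a shift of the environment with a shift of the noise, in the spirit of the argument of Aizenman and Wehr \cite{AW90}. Take $\psi\in C_c^\infty(\R^d)$ equal to $x_2$ for $|x|\le2$. The field $h=(\partial_2\psi,-\partial_1\psi,0,\dots,0)$ is divergence-free and equals $e_1$ for $|x|\le2$. For $T\ge1$ put
\[
h_T(x)=T^{H-1}h(T^{-H}x),\qquad g_T(t)=T^{H-1}t\,e_1.
\]
The squared Cameron--Martin norm of $h_T$ for the field \eqref{eq:gauss} is a constant times
\[
\int|\hat h_T(k)|^2|k|^{d-2\gamma}\chi(k)^{-1}dk\lesssim T^{2H-2+2\gamma H}\int|\hat h(k)|^2|k|^{d-2\gamma}(1+|k|)^Ndk.
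\]
This is bounded because $\gamma\le\frac1H-1$. By self-similarity, the Cameron--Martin norm of $g_T$ for $B$ on $[0,T]$ does not depend on $T$. It is finite since $g_T$ is smooth, cf.\ \eqref{eq:shift}.

Let $\mathsf G_T$ be the set of pairs (field, driving path) for which the solution of \eqref{eq:main} stays within $\frac14T^H$ of the driving path up to time $T$. Suppose that $\mathbb P((b,B)\in\mathsf G_T)\to1$ along a sequence. By the Cameron--Martin formula and Cauchy--Schwarz, $(b+h_T,B)$ and $(b,B+g_T)$ also belong to $\mathsf G_T$ with probability tending to one. The event $\sup_{t\le T}|B_t|\le T^H$ has a fixed positive probability. So for large $T$ the last three events occur together with positive probability.

On their intersection, the solution for $(b+h_T,B)$ stays in the ball where $h_T=T^{H-1}e_1$. It therefore coincides with the solution for $(b,B+g_T)$. Its value at time $T$ is within $\frac14T^H$ of both $B_T$ and $B_T+T^He_1$, which is impossible.

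\emph{Statement 2.} The family is tight, since $\|S_t\|_p\lesssim t^\kappa$ for all $t$ and $S$ has stationary increments. By Statement 3 of Theorem~\ref{thm:main}, we may replace $S_t$ by $\int_0^tb(B_s)\,ds$. Given $B$, the process $T^{-\kappa}\int_0^{Tt}b(B_s)\,ds$ is centred Gaussian. Its covariance is \eqref{eq:Y}, with $B$ replaced by $T^{-H}B_{T\cdot}$ and with $\chi(T^{-H}k)$ under the integral in place of $\chi(0)$. For $t\le1$,
\[
\E|\mu_t(k)|^2=\int_0^t\!\!\int_0^te^{-\frac12|k|^2|u-v|^{2H}}du\,dv\lesssim1\wedge|k|^{-1/H}.
\]
This is integrable against $|k|^{2\gamma-d}$ because $0<\gamma<\frac1{2H}$. Self-similarity and dominated convergence identify the finite dimensional limits, jointly with the rescaled noise. \qed

\appendix
\section{Non-degeneracy of the covariance}\label{app}

Let $\gamma>\frac1{2H}$ and suppose that $e\cdot\Sigma e=0$. We show that $e\cdot b=0$.

Given $\bx_0,\dots,\bx_n$, the increments $S_k-S_{k-1}$ are independent, by the Markov property. Hence
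\[
\operatorname{Var}(e\cdot S_n)\ge n\,\E\operatorname{Var}(e\cdot S_1\mid\bx_0,\bx_1).
\]
The conditional variance on the right must vanish. Thus $e\cdot S_1=G(\omega,y_0,y_1,X_1)$ almost surely, for some measurable $G$.

Let $h:\R\to\R^d$ satisfy $h_0=0$ and $\dot h\in C_c^\infty(\R)$. Shift $\Xi$ by the square integrable function
\begin{equation}\label{eq:shift}
(s,\lambda)\longmapsto\frac{\rho_1(\lambda)}{\sigma_1^2\sqrt{2\lambda}}\big(\ddot h_s+\lambda\dot h_s\big).
\end{equation}
This adds $\sigma_1^{-2}\langle g,\rho_1\rangle\dot h_t$ to $y_t(g)$, and so adds $h$ to $B$. If $\dot h$ is supported in $(0,1)$, it leaves $y_0$ and $y_1$ unchanged. Choose such paths $h^1,h^2,\dots$ with dense span in the space $C_0$ of continuous paths on $[0,1]$ that start at zero.

Fix $n$. For $\xi\in\R^n$, let $\Lambda(\xi)\in\R^{d+1}$ be the value of $(X_1,e\cdot S_1)$ for the driving path $B+\sum_j\xi_jh^j$. The map $\Lambda$ is $C^1$. By the Cameron--Martin and Fubini theorems, almost surely $\Lambda$ sends almost every $\xi$ into the graph of $G(\omega,y_0,y_1,\cdot)$. This graph is a null set, so $\Lambda$ cannot be a submersion at $0$. As $n$ is arbitrary, the continuous linear map
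\[
C_0\ni h\longmapsto\Big(k_1,\ \int_0^1\nabla(e\cdot b)(X_s)\cdot k_s\,ds\Big),\qquad k_t=h_t+\int_0^t\nabla b(X_s)k_s\,ds,
\]
is almost surely not onto $\R^{d+1}$. But $h\mapsto k$ is a bijection of $C_0$, so this forces $\nabla(e\cdot b)(X_s)=0$ for all $s\in[0,1]$. Taking $s=0$ and using stationarity, we find that $e\cdot b$ is constant in space. It then equals $\Pi_\ell(e\cdot b)$, which tends to zero as $\ell\to\infty$. \qed

\end{document}
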